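\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\numberwithin{equation}{section}

\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\GC}{\mathcal{G}}
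\newcommand{\CB}{\mathbf{C}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\tw}[1]{{}^#1\!}

\begin{document}

\title[Normal Sylow subgroups and $p$-rational characters]
{Normal Sylow subgroups and $p$-rational characters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolfi, Tiep and Zeng showed that a Sylow $p$-subgroup $P$ of a finite group $G$ is normal if no $p$-rational irreducible constituent of $(1_P)^G$ has a zero in $P$. For $p=2$ it is enough to test the strongly real constituents, or the $2$-rational ones of odd multiplicity. We give shorter proofs of all three results. They rest on a parity count when $p=2$, and on the non-negativity of some Deligne--Lusztig characters on $p$-elements when $p$ is odd.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the It\^o--Michler theorem, a Sylow $p$-subgroup $P$ of a finite group $G$ is normal if all irreducible characters of $G$ have $p'$-degree. Far fewer characters need to be tested. Malle and Navarro \cite{MN} showed that the constituents of $(1_P)^G$ suffice, and Giannelli, Law, Long and Vallejo \cite{GLLV} that those of $p'$-multiplicity do. For $p=2$ the real characters suffice \cite{DNT}. Recently Dolfi, Tiep and Zeng \cite{DTZ} combined the two kinds of restriction in the following theorems; their introduction gives further history.

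\begin{thmA}
For a finite group $G$, a prime $p$ and $P\in\Syl_p(G)$, the following are equivalent.
\begin{description}
\item[(1)] The $p$-rational irreducible constituents of $(1_P)^G$ all have $p'$-degree.
\item[(2)] No $p$-rational irreducible constituent of $(1_P)^G$ has a zero in $P$.
\item[(3)] $P\unlhd G$.
\end{description}
\end{thmA}

A character is \emph{strongly real} if it is afforded by a real representation.

\begin{thmB}
For a finite group $G$ and $P\in\Syl_2(G)$, the following are equivalent.
\begin{description}
\item[(1)] The strongly real irreducible constituents of $(1_P)^G$ all have odd degree.
\item[(2)] No strongly real irreducible constituent of $(1_P)^G$ has a zero in $P$.
\item[(3)] $P\unlhd G$.
\end{description}
\end{thmB}

\begin{thmC}
For a finite group $G$ and $P\in\Syl_2(G)$, the following are equivalent.
\begin{description}
\item[(1)] The $2$-rational $\chi\in\Irr(G)$ with $[\chi_P,1_P]$ odd all have odd degree.
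\item[(2)] No $2$-rational $\chi\in\Irr(G)$ with $[\chi_P,1_P]$ odd has a zero in $P$.
\item[(3)] $P\unlhd G$.
\end{description}
\end{thmC}

We prove these three theorems in full. As in \cite{MN}, \cite{GLLV} and \cite{DTZ}, we pass to a minimal normal subgroup and use the classification of finite simple groups. Most of \cite{DTZ} is spent on almost simple groups, where it uses orbit counts on subspaces, dual pairs and Weil characters, decomposition numbers at a third prime, and estimates for character values. Two observations make all of this unnecessary.

For $p=2$, one does not have to extend any character of the simple group $S$, or even to single out an irreducible one. It is enough to have a real $2$-rational character of $S$, possibly reducible, which contains the principal character of a Sylow $2$-subgroup an odd number of times (Lemma~\ref{parity}). For groups of Lie type in odd characteristic, a sum of Deligne--Lusztig characters from one torus will do. Outside three families of small rank, all its constituents vanish at an element of order $4$ in a long root subgroup $\SL_2(q)$.

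For odd $p$, the main obstacle is the presence of diagonal automorphisms of order $p$. Here we use the identity $\pm R_T(\lambda)\cdot\St=\lambda^H$. The congruence $\St(y)\equiv\St(1)\pmod p$ determines the sign of $\St$ at a $p$-element $y$. For a suitable torus the character $\pm R_T(\lambda)$ is then non-negative on $P$, so it lies over $1_P$ (Proposition~\ref{diagonal}).

Several ingredients come from earlier work. The parity count is in the spirit of Gow's theorem on real $2$-blocks \cite[Theorem 5.1]{Go}, and related counts occur in \cite[\S2]{GLLV} and \cite[Lemma 2.3]{DTZ}. The six groups that we treat individually for $p=2$ are those with no non-principal real $2$-block, as determined by McHugh and Schaeffer Fry (see \cite[Theorem 3.1]{ZJ}); we do not use their result. The use of pairs of tori of almost coprime orders goes back to \cite{Mi}, \cite{Wi}; see also \cite{Ma}. Our treatment of field automorphisms is a variant of the arguments in \cite[Theorem 3.6]{MNR} and \cite[\S4]{DTZ}. Besides standard character theory and Deligne--Lusztig theory, we use the existence of blocks of defect zero \cite{GO}, the rational extension of the Steinberg character \cite{Fe}, and known data on sporadic and small groups.

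\section{Preliminaries}

Notation follows \cite{Is}. With $p$ fixed, we call $\chi\in\Irr(G)$ \emph{admissible} if it is $p$-rational and $[\chi_P,1_P]\neq0$ for $P\in\Syl_p(G)$. If $S$ is simple, an element $x\in S$ is a \emph{stable zero} of $\alpha\in\Irr(S)$ if $\alpha$ vanishes at every $\Aut(S)$-conjugate of $x$.

\begin{lem}\label{adm}
Let $P\in\Syl_p(G)$ and $\chi\in\Irr(G)$.
\begin{enumerate}[\rm(i)]
\item If $\chi$ has $p$-defect zero, then it is admissible, vanishes on $P\smallsetminus\{1\}$, and $p\nmid[\chi_P,1_P]$.
\item Let $\chi$ be $p$-rational. If $\chi$ is non-negative on $P$, or if $p$ and $\chi(1)$ are odd, then $\chi$ is admissible.
\item An irreducible character obtained from an admissible one by inflation, restriction or induction is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) holds because $\chi$ vanishes on $p$-singular elements \cite[Theorem 8.17]{Is}. The first case of (ii) is clear. In the second, $\chi_P$ is rational-valued, so its non-principal constituents come in complex conjugate pairs. For (iii), use Sylow's theorem and Mackey's formula.
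\end{proof}

\begin{lem}\label{parity}
Let $N\unlhd G$, $P\in\Syl_2(G)$ and $Q=P\cap N$. Let $\Psi$ be a $2$-rational character of $N$, possibly reducible, with $[\Psi_Q,1_Q]$ odd. Then some $2$-rational $\chi\in\Irr(G)$ with $[\chi_P,1_P]$ odd lies over a constituent of $\Psi$. If $\Psi$ is real, then $\chi$ can also be taken strongly real.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group of automorphisms of the $|G|$-th cyclotomic field that fix all roots of unity of odd order. If $\Psi$ is real, adjoin complex conjugation to $\Gamma$. Then $\Gamma$ is a $2$-group fixing $\Psi$. Since $((1_P)^G)_N=|G:NP|\,(1_Q)^N$, the integer
\[
\sum_{\chi\in\Irr(G)}[\chi_P,1_P]\,[\chi_N,\Psi]=|G:NP|\,[\Psi_Q,1_Q]
\]
is odd. The summand is constant on $\Gamma$-orbits, so it is odd for some $\Gamma$-fixed $\chi$. A real irreducible character of odd multiplicity in a permutation character is strongly real \cite[Corollary 10.2]{Is}.
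\end{proof}

\begin{lem}\label{block}
Let $b$ be a real $2$-block of a finite group $S$ and let $Q\in\Syl_2(S)$. Then $S$ has a real $2$-rational character $\Psi$, with all constituents in $b$, such that $[\Psi_Q,1_Q]$ is odd.
\end{lem}

\begin{proof}
Let $|Q|=2^a$ and let $d$ be the defect of $b$. The character $\Psi=2^{d-a}\sum_{\alpha\in\Irr(b)}\alpha(1)\alpha$ is real. By block orthogonality it vanishes on $2$-singular elements, so it is $2$-rational and $[\Psi_Q,1_Q]=\Psi(1)/2^a$. This is odd by Brauer's theorem that $\sum_{\alpha\in\Irr(b)}\alpha(1)^2$ has $2$-part $2^{2a-d}$ \cite[Theorem 3.28]{N}.
\end{proof}

\begin{lem}\label{zero}
Let $N=S_1\times\cdots\times S_n$ be a minimal normal subgroup of $G$, with $S_i$ non-abelian simple. Suppose that a $p$-element $x$ is a stable zero of $\alpha\in\Irr(S_1)$. Then every $\chi\in\Irr(G)$ over $\theta=\alpha\times1\times\cdots\times1$ vanishes at some $p$-element.
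\end{lem}

\begin{proof}
Choose a $G$-conjugate $x_i\in S_i$ of $x$ for each $i$, and put $y=x_1\cdots x_n$. The first component of any $G$-conjugate of $y$ is $\Aut(S_1)$-conjugate to $x$. So all $G$-conjugates of $\theta$ vanish at $y$, and hence so does $\chi$.
\end{proof}

\section{Almost simple groups. I}

We need the following two statements about a non-abelian simple group $S$. The second is proved in this section, and the first is completed in the next.

\begin{thm}\label{odd}
Let $p$ be an odd prime, not necessarily dividing $|S|$. There is a non-principal $\alpha\in\Irr(S)$ such that one of the following holds for $I=I_{\Aut(S)}(\alpha)$.
\begin{enumerate}[\rm(a)]
\item $\alpha$ has $p$-defect zero and $p\nmid|I:S|$.
\item $\alpha$ extends to an admissible character of $I$, and some $p$-element is a stable zero of $\alpha$.
\end{enumerate}
\end{thm}

\begin{thm}\label{even}
Let $S\not\cong M_{11}$ and $Q\in\Syl_2(S)$. There are a real $2$-rational character $\Psi$ of $S$ with $[\Psi_Q,1_Q]$ odd, and an element $x\in Q$ which is a stable zero of every irreducible constituent of $\Psi$.
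\end{thm}

We count $\tw2F_4(2)'$ as sporadic. We regard $\AAA_5$, $\AAA_6\cong\Sp_4(2)'$, $G_2(2)'$ and $\tw2G_2(3)'$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$.

\begin{lem}\label{small-odd}
Theorem {\rm\ref{odd}} holds if $p\nmid|\Out(S)|$. In particular, it holds for alternating and sporadic groups.
\end{lem}

\begin{proof}
By \cite[Corollary 2]{GO}, $S$ has a non-principal character of $p$-defect zero, giving (a), unless $p=3$ and $S$ is $Suz$, $Co_3$ or some $\AAA_n$ with $n\geq7$. For these groups we obtain (b) from Lemma~\ref{adm}(ii).

For $\AAA_n$, take the character of $\SSS_n$ labelled by $(n-2,2)$, $(n-1,1)$ or $(n-2,1^2)$, according as $n\equiv0$, $1$ or $2\pmod3$. It is rational and irreducible on $\AAA_n$. At a $3$-element with $k$ fixed points its value is $k(k-3)/2$, $k-1$ or $(k-1)(k-2)/2$, respectively. Since $k\equiv n\pmod 3$, this is non-negative, and it is zero when $k\leq2$.

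For $Suz$ and $Co_3$, take the unique character $\alpha$ of degree $15795$ and $91125$, respectively. Its $3$-block has defect group $\mathsf C_3\times\mathsf C_3$, respectively $\mathsf C_3$, so it vanishes on the elements of order $9$ (see \cite{At}, \cite{JM}). As $\alpha$ is rational of odd degree and $|\Out(S)|\leq2$, it has a rational extension to $\Aut(S)$ by \cite[Corollary 6.28]{Is}.
\end{proof}

\begin{lem}\label{small-even}
Theorem {\rm\ref{even}} holds for the sporadic groups, $\PSL_3(3)$, $\PSU_3(3)$, and $\AAA_n$ with $n\geq7$.
\end{lem}

\begin{proof}
The characters in a block vanish at $2$-elements lying in no defect group. So by Lemma~\ref{block} it suffices to find a real $2$-block whose defect groups miss an $\Aut(S)$-class of $2$-elements.

The block of $\SSS_n$ with $2$-core $(2,1)$ for odd $n$, or $(3,2,1)$ for even $n$, has positive weight. It therefore covers a unique block of $\AAA_n$, which is real. Its defect groups fix at least three points \cite[\S6.2]{JK}, while $\AAA_n$ has a $2$-element fixing at most one.

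Each of $M_{12}$, $J_2$, $HS$, $McL$, $Ru$, $Suz$, $Co_1$, $Co_3$, $B$ has elements of order $8$. Each also has a $2$-block with defect groups of exponent at most $4$ which is the only block of its defect, hence real \cite{La}. The other sporadic groups, apart from $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$, have a real character of $2$-defect zero \cite{At}.

For each of the five remaining groups, let $\Psi$ be the rational irreducible character of the degree shown below. It vanishes on the elements of order $8$ \cite{At}. In the last column, a term $u\cdot v$ records $u$ elements of $Q$ at which $\Psi$ has value $v$. The choices for the Mathieu groups are those of \cite[Lemma 3.3]{DTZ}.
\[
\begin{array}{l|r|r|l}
S&\Psi(1)&|Q|&\sum_{y\in Q}\Psi(y)\\ \hline
M_{22}&210&128&210+35\cdot2+76\cdot(-2)=|Q|\\
M_{23}&22&128&22+35\cdot6+76\cdot2=3|Q|\\
M_{24}&2024&1024&2024+337\cdot8+102\cdot24=7|Q|\\
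\PSL_3(3)&26&16&26+11\cdot2=3|Q|\\
\PSU_3(3)&14&32&14+7\cdot(-2)+16\cdot2=|Q|
\end{array}
\]
In each case $[\Psi_Q,1_Q]$ is odd.
\end{proof}

Until the end of Section~\ref{sec-odd}, $S$ is of Lie type over a field of order $q=r^f$, with $r$ prime. Write $S=[H,H]$, where $H=\GC^F$ and $\GC$ is simple of adjoint type. Then $\Aut(S)=H\rtimes E$, where $E$ is generated by the field and graph automorphisms \cite[Theorem 2.5.1]{GLS}. The $r$-th power field automorphism $\varphi\in E$ has order $f$ or $2f$, or $3f$ in type $\tw3D_4$. We have $|E:\langle\varphi\rangle|\leq2$, except that $E=\langle\varphi\rangle\times\SSS_3$ in type $D_4$.

We recall some facts from \cite{DL} and \cite[Chapter 7]{C}. Let $T=\mathcal T^F$ be a maximal torus of $H$ and put $W(T)=\mathbf N_H(\mathcal T)/T$. Then $H=ST$, so $\Irr(H/S)$ embeds in $\Irr(T)$. A character $\lambda\in\Irr(T)$ is in \emph{general position} if its stabilizer in $W(T)$ is trivial. This holds if $\lambda$ corresponds to a regular semisimple element of the dual group $H^*$. In that case $\chi_\lambda=\pm R_T(\lambda)$ is irreducible of degree $|H:T|_{r'}$, and it determines $(\mathcal T,\lambda)$ up to $H$-conjugacy. The map $\lambda\mapsto\chi_\lambda$ commutes with Galois conjugation, and
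\begin{equation}\label{twist}
\chi_{\lambda\nu}=\chi_\lambda\nu\quad\text{for }\nu\in\Irr(H/S),\qquad \chi_\lambda\circ\varphi=\chi_{\lambda^r}.
\end{equation}
(The second formula holds because $\varphi$ acts as the $r$-th power map on the standard maximal torus of $\GC$, and trivially on the Weyl group.) For the Steinberg character $\St$ and semisimple $y\in H$ we have, by \cite[Proposition 7.5.4, Theorem 6.5.9]{C},
\begin{equation}\label{st}
\chi_\lambda\cdot\St=\lambda^H,\qquad \St(y)=\pm|\CB^\circ_\GC(y)^F|_r .
\end{equation}

\begin{lem}\label{vanish}
Let $\lambda\in\Irr(T)$ be in general position. If a semisimple $x\in S$ has no $\Aut(S)$-conjugate in $T$, then $x$ is a stable zero of each irreducible constituent of $(\chi_\lambda)_S$.
\end{lem}

\begin{proof}
Let $y$ be $\Aut(S)$-conjugate to $x$. Then $\chi_\lambda(y)=0$ by \eqref{st}. Since $\CB_H(y)$ contains a maximal torus, $H=S\CB_H(y)$. So the constituents of $(\chi_\lambda)_S$, being $H$-conjugate, all agree at $y$.
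\end{proof}

We use the following standard maximal tori $T_1$, $T_2$ of $H$. Here $\eps=-$ marks the twisted groups, and $\Phi_k=\Phi_k(q)$ is the $k$-th cyclotomic polynomial at $q$. The integer $k^{(\eps)}$ is defined by $\Phi_{k^{(\eps)}}(t)=\pm\Phi_k(\eps t)$. In the first row, $\{m,m'\}=\{n-1,n\}$ with $m$ even.
\[
\begin{array}{l|lc|lc}
\text{type}&|T_1|&d_1&|T_2|&d_2\\ \hline
A^\eps_{n-1}&(q^m-1)(q-\eps)^{n-1-m}&m^{(\eps)}&(q^{m'}-\eps)(q-\eps)^{n-1-m'}&(m')^{(\eps)}\\
B_n,\ C_n&q^n+1&2n&q^n-1&n\\
D_n,\ n\text{ even}&(q^{n-1}+1)(q+1)&2n-2&(q^{n-1}-1)(q-1)&n-1\\
D_n,\ n\text{ odd}&(q^{n-1}+1)(q+1)&2n-2&q^n-1&n\\
\tw2D_n&(q^{n-1}+1)(q-1)&2n-2&q^n+1&2n\\
\tw3D_4&\Phi_{12}&12&(q^3+1)(q-1)&6\\
G_2&\Phi_6&6&\Phi_3&3\\
F_4&\Phi_{12}&12&\Phi_8&8\\
E_6^\eps&\Phi_{12}\cdot(q^2+\eps q+1)&12&q^6+\eps q^3+1&9^{(\eps)}\\
E_7&\Phi_2\Phi_{18}&18&\Phi_1\Phi_9&9\\
E_8&\Phi_{30}&30&\Phi_{24}&24\\
\tw2B_2&q\pm\sqrt{2q}+1&4&q-1&1\\
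\tw2G_2&q\pm\sqrt{3q}+1&6&q-1&1\\
\tw2F_4&q^2+q+1\pm\sqrt{2q}\,(q+1)&12&\Phi_6&6
\end{array}
\]
Let $\ell_i$ be a prime modulo which $r$ has order $fd_i$. We use $\ell_i$ only when $fd_i\geq3$ and $r^{fd_i}\neq2^6$, and then it exists by \cite{Zs}. In the last three rows $|T_1|$ divides $\Phi_{d_1}$, and the sign is chosen so that $\ell_1$ divides $|T_1|$.

These tori have the following properties, which are read off from the table and the Weyl group (see \cite[\S3.3]{C}, and \cite{DM} for $\tw3D_4$).
\begin{enumerate}[label=(T\arabic*)]
\item An odd prime dividing both $|T_1|$ and $|T_2|$ divides $|H:S|$. The prime $\ell_i$ divides $|T_i|$ but not $|H:S|$.
\item $|W(T_i)|$ divides $2d_i$, and equals $4$ in type $\tw3D_4$. Moreover, $|W(T_1)|$ is even.
\item $W(T_i)$ acts faithfully on the unique subgroup of order $\ell_i$ of $\Irr(T_i)$, except for $T_2$ in type $\tw3D_4$ and in types $B_n$, $C_n$ with $n$ even. In the excepted cases, $T_2$ still has a character in general position of order divisible by $\ell_2$ if $q\geq8$.
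\item The $H$-class of $T_1$ is $\Aut(S)$-stable. Outside types $A_1$, $A_2^\eps$ and the last three rows, $F$ stabilizes no pair $\{\pm\beta\}$ of roots of $\mathcal T_1$.
\end{enumerate}
In the excepted cases of (T3), the dual torus contains a regular element. For $\tw3D_4$ see \cite{DM}. For $B_n$ and $C_n$, take one with non-trivial eigenvalues $a^{\pm q^j}$, where $a$ has order $(q^n-1)/\gcd(2,q-1)$. If the resulting character has order prime to $\ell_2$, multiply it by one of order $\ell_2$.

For (T4), in the classical types $F$ permutes the standard coordinates, up to sign, by a cycle of length $m\geq4$ (type $A^\eps$), by a cycle of length $n-1\geq3$ (types $D$, $\tw2D$), or by a negative $n$-cycle (types $B$, $C$). In type $\tw3D_4$ it has no real eigenvalue on the character lattice. In the other types it acts on the roots as $\pm c$ for a Coxeter element $c$, and all its orbits have length $d_1$.

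\begin{proof}[Proof of Theorem {\rm\ref{even}}]
By Lemma~\ref{small-even}, we may assume that $S$ is of Lie type and is not $\PSL_3(3)$ or $\PSU_3(3)$. If $r=2$, take $\Psi=\St_S$ and any $1\neq x\in Q$. Let $r$ be odd. We first find
\begin{itemize}
\item a maximal torus $T$, and $\lambda\in\Irr(T)$ of odd order, in general position and $W(T)$-conjugate to $\lambda^{-1}$;
\item a $2$-element $x\in S$ with no $\Aut(S)$-conjugate in $T$.
\end{itemize}

Outside types $A_1$ and $A_2^\eps$, let $T=T_1$ and let $\lambda$ have order $\ell_1$. This $\lambda$ is as required by (T2) and (T3). In type $\tw2G_2$ the order of $T$ is odd, and any involution $x$ will do. Otherwise, let $x$ have order $4$ in the subgroup $\SL_2(q)\leq S$ belonging to the highest root $\rho$. In $\GC$ it is conjugate to $\rho^\vee(\sqrt{-1})$, and $|\langle\beta,\rho^\vee\rangle|\leq1$ for all roots $\beta\neq\pm\rho$. Thus any maximal torus containing $x$ has exactly one pair of roots with value $-1$ at $x$. If the torus is $F$-stable, so is this pair. By (T4), $x$ is as required.

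In types $A_1$ and $A_2^\eps$ we have $q\geq5$. Let $\delta=\pm1$ with $q\equiv\delta\pmod4$. An element of odd order $(q+\delta)/2$ in $\SL_2(q)\leq H^*$ is real and regular; let $(T,\lambda)$ correspond to it. In type $A_1$, the group $T\cap S$ has odd order, and any involution $x$ will do. In type $A_2^\eps$, let $x\in\SL_2(q)\leq S$ have order $4$. It is regular, and the only maximal torus containing it has order $(q-\delta)(q-\eps)$, whereas $|T|=(q+\delta)(q-\eps)$.

Now let $M$ be the Sylow $2$-subgroup of $\Irr(T)$. Each $\lambda\mu$ with $\mu\in M$ is in general position, since its odd part is. Put
\[
\Psi=\frac1{|H:S|_2}\sum_{\mu\in M}(\chi_{\lambda\mu})_S .
\]
This is a character by \eqref{twist}, and it is real and $2$-rational by the choice of $\lambda$. As $\sum_{\mu\in M}\mu$ vanishes on the non-trivial $2$-elements of $T$, \eqref{st} shows that $\Psi$ vanishes on $Q\smallsetminus\{1\}$. Hence
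\[
[\Psi_Q,1_Q]=\frac{\Psi(1)}{|Q|}=\frac{|T|_2\,|H:T|_{r'}}{|H|_2},
\]
which is odd. Lemma~\ref{vanish} completes the proof.
\end{proof}

\section{Almost simple groups. II}\label{sec-odd}

We keep the notation above, and now $p$ is odd. The first lemma controls inertia groups and the second provides extensions.

\begin{lem}\label{field}
Let $\lambda\in\Irr(T_i)$ be in general position and of order divisible by $\ell_i$. Let $\alpha$ be an irreducible constituent of $(\chi_\lambda)_S$ and $I=I_{\Aut(S)}(\alpha)$. Then $IH\cap\langle\varphi\rangle$ is a $2$-group. So $p\nmid|IH:H|$, unless $p=3$ and $S$ has type $D_4$.
\end{lem}

\begin{proof}
Let $\varphi^j\in IH$. Then $\chi_\lambda\circ\varphi^j$ lies over $\alpha$, so it equals $\chi_\lambda\nu$ for some $\nu\in\Irr(H/S)$. By \eqref{twist}, $\lambda^{r^j}$ is $W(T_i)$-conjugate to $\lambda\nu$. Comparing $\ell_i$-parts and using (T1), we get $r^{j|W(T_i)|}\equiv1\pmod{\ell_i}$. Thus $fd_i$ divides $j|W(T_i)|$, and (T2) gives $\varphi^{4j}=1$.
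\end{proof}

\begin{lem}\label{extend}
Let $S$ have type $A^\eps_{n-1}$, $D_4$ or $E_6^\eps$, and let $p\neq r$. Let $\lambda\in\Irr(T)$ be in general position and of order prime to $p|H:S|$. Then $\alpha=(\chi_\lambda)_S$ is irreducible, and $\chi_\lambda$ has a $p$-rational extension to $I=I_{\Aut(S)}(\alpha)$.
\end{lem}

\begin{proof}
If $1\neq\nu\in\Irr(H/S)$, then $\lambda\nu$ and $\lambda$ have different orders, so $\chi_\lambda\nu$ is not $\Aut(S)$-conjugate to $\chi_\lambda$. It follows that $\alpha$ is irreducible and that $I=H\rtimes E_0$ fixes $\chi_\lambda$, where $E_0=I\cap E$.

Let $U$ be the standard $E$-stable Sylow $r$-subgroup of $H$. Taking traces to $\mathbb F_r$ on the simple root coordinates gives an $E$-invariant non-degenerate linear character $\psi$ of $U$. The Gelfand--Graev character $\psi^H$ contains $\chi_\lambda$ exactly once \cite[Theorem 10.7]{DL}. Extend $\psi$ to $UE_0$, trivially on $E_0$, and induce to $I$. This gives a $p$-rational character with restriction $\psi^H$ to $H$. It has a unique irreducible constituent over $\chi_\lambda$, and this constituent extends $\chi_\lambda$. As $\chi_\lambda$ is $p$-rational, so is the extension, by uniqueness.
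\end{proof}

\begin{prop}\label{diagonal}
If $p$ divides $|H:S|$, then Theorem {\rm\ref{odd}(b)} holds.
\end{prop}

\begin{proof}
Here $\eps q\equiv1\pmod p$, and $S$ has type $A^\eps_{n-1}$ with $p\mid n$, or type $E_6^\eps$ with $p=3$. These conditions exclude $r^{fd_1}=2^6$. Let $T=T_1$. Outside type $A_2^\eps$, let $\lambda\in\Irr(T)$ have order $\ell_1$. In type $A_2^\eps$, the torus $T$ is cyclic and we let $\lambda$ have order $q+\eps>2$. This $\lambda$ is inverted by $W(T)\cong\mathsf C_2$, and its order is divisible by $\ell_1$ if $p$ divides $|E|$.

By Lemmas \ref{field} and \ref{extend}, $\alpha=(\chi_\lambda)_S$ is irreducible, $p\nmid|I:H|$, and $\chi_\lambda$ has a $p$-rational extension to $I$. This extension is admissible once we show that $\chi_\lambda(y)\geq0$ for every $p$-element $y\in H$.

Since $\lambda$ has $p'$-order, \eqref{st} gives $\chi_\lambda(y)\St(y)=(1_T)^H(y)$. So it suffices to prove that $\St(y)>0$ for $p$-elements $y\in T$. Let $2k$ be the number of roots of $\mathcal T$ that are non-trivial at $y$, so that $\St(y)=\pm\St(1)/q^k$. As $\St(y)\equiv\St(1)$ and $q^2\equiv1\pmod p$, the sign is $+$ if $k$ is even.

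In type $E_6^\eps$ these $2k$ roots form $F$-orbits of length $12$, so $k$ is even. In type $A_{n-1}^\eps$, lift $y$ to a $p$-element of $\GL_n^\eps(q)$. Its eigenvalues are $a^{(\eps q)^j}$ for $0\leq j<m$, with one more if $n$ is odd. Since $\eps q\equiv1\pmod p$, the number of distinct $a^{(\eps q)^j}$ is a power of $p$. As $m$ is even, each occurs an even number of times. So at most one of the eigenspace dimensions $n_1,n_2,\dots$ is odd, and $k=\sum_{i<j}n_in_j$ is even.

By Lemma~\ref{vanish} and (T4), it remains to find a $p$-element $x\in S$ with no $H$-conjugate in $T$. In type $E_6^\eps$ we have $|T|_3=3=|H:S|$, so any $x\in S$ of order $3$ will do. In type $A^\eps_{n-1}$, take the image of $\diag(\omega,\omega^{-1},1,\dots,1)$, where $\omega$ has order $p$. This matrix has three distinct eigenvalues, all fixed by $a\mapsto a^{\eps q}$. A matrix in the preimage of $T$ whose eigenvalues are all fixed by this map has at most two.
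\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{odd}}]
By Lemma~\ref{small-odd} and Proposition~\ref{diagonal}, we may assume that $S$ is of Lie type and that $p$ divides $|E|$ but not $|H:S|$. If $p=r$, then $\St_S$ has odd degree and $p$-defect zero, and it extends to a rational character of $\Aut(S)$ by \cite{Fe}. So (b) holds by Lemma~\ref{adm}.

Let $p\neq r$. Either $p\mid f$, and then $q\geq8$, or $p=3$ and $S$ has type $D_4$ or $\tw3D_4$. By (T1) we can choose $T=T_i$ of $p'$-order; in type $\tw3D_4$ with $p=3$ this is $T_1$. We have $fd_i\geq3$. Also $r^{fd_i}\neq2^6$, since otherwise $p=3$ would divide $\Phi_{d_i}$ and hence $|T|$. By (T3), some $\lambda\in\Irr(T)$ in general position has order divisible by $\ell_i$. The constituents $\alpha$ of $(\chi_\lambda)_S$ have $p$-defect zero. So (a) holds by Lemma~\ref{field}, unless $p=3$ and $S$ has type $D_4$. (Note that (a) forces $\alpha\neq1_S$, as $p$ divides $|E|$.)

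In this last case $|T|=(q^3-\delta)(q-\delta)$, where $\delta=\pm1$ and $3\nmid q-\delta$. If $q=2$, then $\lambda$ has order $7$ and $\alpha=\chi_\lambda$ has odd degree, so (b) holds by Lemmas \ref{extend} and \ref{adm}.

If $q>2$, then $q-\delta>2$, and we choose $\lambda$ more carefully. Let $b$ have order $q^3-\delta$, and let $s\in\SL_4^\delta(q)=\Spin_6^\delta(q)\leq H^*=\Spin_8^+(q)$ have eigenvalues
\[
b,\quad b^{\delta q},\quad b^{q^2},\quad b^{-(1+\delta q+q^2)}
\]
on the $4$-dimensional module $V$. Both half-spin modules restrict to $V\oplus V^*$, where $s$ has eight distinct eigenvalues, none equal to $\pm1$. So $s$ is regular, and it corresponds to some $\lambda\in\Irr(T)$ of order divisible by $\ell_i$. On the natural module, $s$ has the eigenvalue $1$.

Central elements of $H^*$ act as $\pm1$ on these three modules, while an element of order $3$ in $E\smallsetminus\langle\varphi\rangle$ permutes the modules cyclically, up to Frobenius twists. Such an element therefore cannot send $s$ to a conjugate of $sz$ with $z\in\ZB(H^*)$. Dually, it cannot send $\chi_\lambda$ to $\chi_\lambda\nu$ with $\nu\in\Irr(H/S)$, so it does not lie in $IH$. Together with Lemma~\ref{field}, this gives (a).
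\end{proof}

\section{Proof of Theorems A and C}\label{sec-AC}

In each of Theorems A, B and C, condition (3) implies (1), because the constituents of $(1_P)^G$ are then characters of the $p'$-group $G/P$. Also (1) implies (2), because $\chi(x)\equiv\chi(1)$ for $x\in P$, modulo any prime ideal of algebraic integers containing $p$.

\begin{proof}[Proof of Theorems A and C]
Suppose that $P$ is not normal in $G$. We must find an admissible $\chi\in\Irr(G)$ with a zero in $P$, and with $[\chi_P,1_P]$ odd if $p=2$. These properties are preserved by inflation. By induction on $|G|$, we may therefore assume that $NP\unlhd G$ for every minimal normal subgroup $N$. In particular $\OB_p(G)=1$. Fix such an $N$. If $p\nmid|N|$, then $\CB_P(N)=\OB_p(NP)=1$.

\smallskip
(i) \emph{Suppose that $p$ divides $|N|$.} Then $N=S_1\times\cdots\times S_n$ with $S=S_1$ non-abelian simple.

If $p=2$, let $\Psi$ be given by Theorem~\ref{even}. For $S\cong M_{11}$, let $\Psi$ instead be an irreducible character of degree $16$, which has $2$-defect zero. Lemma~\ref{parity}, applied to $\Psi\times1\times\cdots\times1$, provides $\chi$. It has a zero in $P$ by Lemma~\ref{zero}.

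If $p$ is odd, let $\alpha$ and $I$ be given by Theorem~\ref{odd}. Put $\theta=\alpha\times1\times\cdots\times1$ and $J=I_G(\theta)$. Then $J$ normalizes $S$, and $S\leq J/\CB_J(S)\leq I$. This quotient has an admissible character $\beta$ over $\alpha$: in case (a) every irreducible character over $\alpha$ has $p$-defect zero, and in case (b) we restrict the given extension. As a character of $J$, $\beta$ lies over $\theta$. So $\chi=\beta^G$ is irreducible and admissible, and it has a zero in $P$ by Lemma~\ref{zero}.

\smallskip
(ii) \emph{Suppose that $p=2$ and $|N|$ is odd.} Then $N$ is elementary abelian, by the Feit--Thompson theorem. Let $Z=\Omega_1(\ZB(P))$, so that $K=NZ\unlhd G$. Since $Z$ acts faithfully on the vector space $\Irr(N)$, it has eigenvectors $\theta_1,\dots,\theta_k$ whose eigenvalue characters form a basis of $\operatorname{Hom}(Z,\{\pm1\})$. Their product $\theta$ has trivial stabilizer in $Z$, and some element of $Z$ inverts it. Thus $\Psi=\theta^K$ is irreducible, real and of $2$-defect zero. Let $\chi$ be given by Lemma~\ref{parity}. All constituents of $\chi_K$ have $2$-defect zero, so $\chi$ vanishes on $Z\smallsetminus\{1\}$.

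\smallskip
(iii) \emph{Suppose that $p$ is odd and $p\nmid|N|$.} Let $Z=\ZB(P)$, so that $NZ\unlhd G$. We claim that there is a $\theta\in\Irr(N)$ whose stabilizer $P_0$ in $P$ centralizes $N/\ker\theta$ and meets $Z$ trivially.

If $N$ is abelian, write $\Irr(N)$ as a direct product of irreducible $P$-modules, and let $\theta$ have a non-trivial component in each. As $\theta$ is linear, $P_0$ centralizes $N/\ker\theta$. An element of $P_0\cap Z$ acts trivially on each of these modules, so it is trivial.

If $N$ is non-abelian, choose one simple factor from each $P$-orbit of factors. Let $\theta$ have component $\alpha$ from Theorem~\ref{odd} on the chosen factors, and the principal character elsewhere. Then $P_0$ normalizes each chosen factor. Case (a) of that theorem applies because $p\nmid|N|$, so $P_0$ centralizes each chosen factor. An element of $P_0\cap Z$ also centralizes their $P$-conjugates, so it is trivial. This proves the claim.

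Put $J=I_G(\theta)$ and $L=\ker\theta$. Then $NP_0=J\cap NP$ is normal of $p'$-index in $J$, and $NP_0/L=N/L\times LP_0/L$. Hence $LP_0\unlhd J$, and the $p'$-group $J/LP_0$ has an irreducible character $\beta$ over $\theta$. By Lemma~\ref{adm}(iii), the irreducible character $\chi=\beta^G$ is admissible. The conjugates of $1\neq z\in Z$ lie in $NZ\smallsetminus N$, which is disjoint from $J$. So $\chi(z)=0$.
\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Suppose that $P$ is not normal in $G$, and argue as in Section~\ref{sec-AC} with $p=2$. Inflation preserves strong reality, so the same induction applies. In cases (i) and (ii) the character $\Psi$ is real, and Lemma~\ref{parity} gives a strongly real $\chi$, unless $N=S_1\times\cdots\times S_n$ with $S=S_1\cong M_{11}$.

In that case, let $1_S+\alpha$ be the permutation character of $S$ on $11$ points. Then $\alpha$ is irreducible and afforded by a rational representation. It is admissible because a Sylow $2$-subgroup of $S$ is intransitive. An element of order $8$ has cycle type $(8,2,1)$, so it is a stable zero of $\alpha$. As $\Out(S)=1$, the inertia group of $\alpha\times1\times\cdots\times1$ in $G$ is $S\times\CB_G(S)$. Hence $\chi=(\alpha\times1_{\CB_G(S)})^G$ is irreducible and strongly real. By Lemmas \ref{adm}(iii) and \ref{zero}, it lies over $1_P$ and has a zero in $P$.
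\end{proof}

\end{document}
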